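\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Them}{Theorem}[section]
\newtheorem{Defi}[Them]{Definition}
\newtheorem{Lem}[Them]{Lemma}
\newtheorem{Cor}[Them]{Corollary}
\newtheorem{Prop}[Them]{Proposition}

\numberwithin{equation}{section}

\newcommand{\CB}{\mathbb{C}}
\newcommand{\RB}{\mathbb{R}}
\newcommand{\ZB}{\mathbb{Z}}
\newcommand{\FC}{\mathcal{F}}
\newcommand{\HC}{\mathcal{H}}
\newcommand{\OC}{\mathcal{O}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\diag}{\operatorname{diag}}

\title{A closed formula for the canonical system of basic invariants
of a finite unitary reflection group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The members of a canonical system of basic invariants annihilate one
another when they are read as differential operators. The known general
construction starts from a given system of basic invariants and applies
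two differential operators to the fundamental antiinvariant. We obtain a
formula that needs neither of these data. For every finite unitary
reflection group, a canonical system is induced from the stabilizer of a
single eigenvector, and the proof is free of the classification. For an
irreducible group, each canonical invariant is the average of a product of
powers of two linear forms. For a real group, these forms and the
normalizing constants are read off from the Coxeter matrix. As an
application, we solve the mean value problem of Flatto and Wiener for
infinite families of lattice orbits of the types $F_4$ and $E_8$.
\end{abstract}

\section{Introduction}
Let $V$ be a unitary space of dimension $n$ whose inner product
$(\cdot|\cdot)$ is antilinear in the first argument, and let
$W\subseteq U(V)$ be a finite group generated by reflections. Real
reflection groups are included by complexification. We write $S$ for the
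algebra of polynomial functions on $V$, with the action
$(wf)(x)=f(w^{-1}x)$, and we put $R=S^W$. The homogeneous parts of degree
$k$ are $S_k$ and $R_k$. By Shephard and Todd \cite{ST} and Chevalley
\cite{Che}, $R$ has $n$ algebraically independent homogeneous generators,
called a system of basic invariants. We denote their degrees by
$d_1,\dots,d_n$ and the largest degree by $h$. Put
$\zeta_d=\exp(2\pi\sqrt{-1}/d)$ and $\zeta=\zeta_h$.

Fix orthonormal coordinates $x_1,\dots,x_n$. For $f\in S$, let
$f^*=\overline{f}(\partial)$ be the differential operator obtained by
conjugating the coefficients of $f$ and replacing $x_j$ with
$\partial_j=\partial/\partial x_j$. Then
\begin{align}
\langle f,g\rangle=(f^*g)(0)\qquad(f,g\in S)
\end{align}
is a $U(V)$-invariant Hermitian inner product on $S$.
\begin{Defi}
A system $f_1,\dots,f_n$ of basic invariants is {\bf canonical} if
\begin{align}\label{can}
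f_i^*f_j=\delta_{ij}\qquad(i,j=1,\dots,n).
\end{align}
\end{Defi}

Such systems arose in the work of Flatto and Wiener \cite{FW,Fla} on the
mean value property for the vertices of a polytope. Iwasaki \cite{Iwa}
determined them for the types $A_n$, $B_n$, $D_n$ and $I_2$, and Iwasaki,
Kenma and Matsumoto \cite{IKM} did so for $F_4$, $H_3$ and $H_4$.
Berenstein and Burman \cite{BB} studied a deformation by Dunkl operators.
A construction for all real groups was found by Nakashima and Tsujie
\cite[Theorem 3.4]{NT}, and it was extended to unitary groups by Nakashima,
Terao and Tsujie \cite{NTT}. It takes a system of basic invariants
$g_1,\dots,g_n$ and the fundamental antiinvariant $\Delta$, and
orthogonalizes the polynomials
\begin{align}\label{NTformula}
\sum_{j=1}^n x_j\,\bigl((\partial_jg_i)^*\Delta\bigr)^*\Delta
\qquad(i=1,\dots,n).
\end{align}

Thus basic invariants must be known before \eqref{NTformula} can be used,
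and the calculation passes through $\Delta$, which has degree $120$ for
$E_8$. The later explicit results treat one group at a time. Talamini
\cite{Tal} obtained the types $E_6$, $E_7$ and $E_8$ by solving large linear
systems on a computer, and Rudnitskii \cite{Rud1,Rud2,Rud3} treated several
primitive unitary groups.

In this article we give a closed formula whose input is the group alone.
Suppose first that $W$ is real and irreducible. Let $c$ be a Coxeter
element, and take eigenvectors with $cv=\zeta v$ and
$cu_i=\zeta^{1-d_i}u_i$. We show that
\begin{align}\label{intro}
f_i(x)=\frac{\displaystyle\sum_{w\in W}(wu_i|x)\,(wv|x)^{d_i-1}}
{\Bigl(d_i!\,|W|\displaystyle\sum_{w\in W}(wu_i|u_i)\,(wv|v)^{d_i-1}
\Bigr)^{1/2}}\qquad(i=1,\dots,n)
\end{align}
is a canonical system. For $D_n$ with even $n$, the two vectors $u_i$ that
share an eigenvalue are separated by a diagram automorphism
(Theorem \ref{real}).

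The proof of \eqref{intro} uses the fact that $v$ has a trivial stabilizer,
and some unitary groups have no such $\zeta$-eigenvector. Our main theorem
removes this restriction. For an arbitrary $W$ and an arbitrary
$\zeta$-eigenvector $v$, the linear forms $(u_i|x)$ are to be replaced with
canonical invariants of the stabilizer of $v$ (Theorem \ref{main}). We also
give a substitute for \eqref{NTformula} that involves no differentiation and
no choice of eigenvector (Theorem \ref{proj}). Neither result depends on the
classification. With the classification, we show that every irreducible
group has pairwise orthogonal canonical invariants of the form
$$
\sum_{w\in W}(wu_i|x)^{e_i}(wv|x)^{d_i-e_i},
$$
where $e_i=1$ for all but at most one $i$ (Theorem \ref{all}). The
normalizing constants are obtained as finite sums, and we claim no product
formula for them. Finally, \eqref{intro} can be reduced modulo a prime. This
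proves that the canonical invariants of $F_4$ and $E_8$ do not vanish on
large sets of lattice vectors, which is what the mean value problem requires
(Theorem \ref{mvp}).

The key is that all invariants of positive degree less than $h$ vanish at
$v$, so that a derivation at $v$ kills every decomposable invariant of degree
at most $h$. The vanishing belongs to Springer's theory of eigenspaces
\cite{Spr}. Teitler and Woo \cite{TW} used the orbit of a regular eigenvector
to write $\Delta$ as a sum of powers, and Satake \cite{Sat} used Taylor
expansions at $v$ to single out a different system of basic invariants. For
the symmetric group, averages of powers of linear forms whose coefficients
are roots of unity occur in Good's formula for $k$-statistics \cite{Good}.

\section{Characterization of the canonical invariants}

For $u\in V$, put $\ell_u(x)=(u|x)$. Then $w\ell_u=\ell_{wu}$ for
$w\in U(V)$, and $\ell_u^*$ is the directional derivative $\partial_u$. We
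use the elementary identities
\begin{align}\label{rules}
\langle fg,P\rangle=\langle g,f^*P\rangle,\qquad
w(f^*g)=(wf)^*(wg),\qquad
\langle\ell_u^k,Q\rangle=k!\,Q(u)
\end{align}
for $f,g,P\in S$, $w\in U(V)$ and $Q\in S_k$.

Let $G\subseteq U(V)$ be any finite group. An invariant of $G$ is
\emph{decomposable} if it is a sum of products of two homogeneous invariants
of positive degree. For $d\geq1$, let $\FC_d(G)$ be the orthogonal complement
of the decomposable invariants in $S_d^G$, and put
$\FC(G)=\bigoplus_{d\geq1}\FC_d(G)$. A homogeneous basis for $\FC(G)$ is a
minimal generating set of $S^G$. In particular $\dim\FC(G)\geq n$. We
abbreviate $\FC=\FC(W)$ and $\FC_d=\FC_d(W)$. Then $\dim\FC=n$, and every
homogeneous basis for $\FC$ is a system of basic invariants.

The first lemma is a form of \cite[Proposition 3.2 (1)]{NTT}.
\begin{Lem}\label{char}
The canonical systems are exactly the orthonormal bases for $\FC$ that
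consist of homogeneous elements.
\end{Lem}
\begin{proof}
Let $f\in R_d$ and $g\in R_k$ with $0<k<d$. Then $g^*f\in R_{d-k}$, and
$\langle g',g^*f\rangle=\langle gg',f\rangle$ for all $g'\in R_{d-k}$. Hence
$f\in\FC_d$ if and only if $g^*f=0$ for all such $g$. It suffices to test
this on the members of degree less than $d$ of a system of basic invariants.
So the equations \eqref{can} with $\deg f_i<\deg f_j$ say that all $f_j$ lie
in $\FC$. Those with $\deg f_i>\deg f_j$ hold automatically, and the others
express orthonormality.
\end{proof}

Put $Y_d=\bigcup_{w\in W}\ker(w-\zeta_d)$. The next lemma is due to Springer
\cite[Section 3]{Spr}, and we include its short proof.
\begin{Lem}\label{springer}
\begin{enumerate}
\item[$(1)$] If $g\in R_k$ and $d\nmid k$, then $g$ vanishes on $Y_d$.
\item[$(2)$] If $d\geq1$ and $g\in R_d$ is not decomposable, then
$g(y)\neq0$ for some $y\in Y_d$. In particular $Y_h\neq\{0\}$.
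\end{enumerate}
\end{Lem}
\begin{proof}
(1) If $wy=\zeta_dy$, then $g(y)=g(wy)=\zeta_d^kg(y)$.

(2) Extend $g$ to a system of basic invariants. The resulting map
$V\to\CB^n$ is surjective, and its fibers are the $W$-orbits. Choose $y$ at
which $g$ equals $1$ and the other members vanish. Then $y$ and $\zeta_dy$
have the same image, so they lie in the same orbit.
\end{proof}

We now compare $W$ with the stabilizer $W_v$ of a vector $v$. The following
proposition expresses, through the inner product, the standard fact that
$V/W_v\to V/W$ is a local isomorphism at $v$ (compare Lehrer \cite{Leh}).
\begin{Prop}\label{local}
Let $v\in V$. For $q\in\FC(W_v)$ and $g\in R$, put $D_q(g)=(q^*g)(v)$.
\begin{enumerate}
\item[$(1)$] $D_q(gg')=g(v)D_q(g')+g'(v)D_q(g)$ for $g,g'\in R$.
\item[$(2)$] For any system $g_1,\dots,g_n$ of basic invariants, the
antilinear map
$$
\FC(W_v)\longrightarrow\CB^n,\qquad q\longmapsto(D_q(g_1),\dots,D_q(g_n))
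$$
is bijective.
\end{enumerate}
\end{Prop}
\begin{proof}
(1) Put $\tilde g(x)=g(v+x)$. This polynomial is $W_v$-invariant, and
$D_q(g)=\langle q,\tilde g\rangle$. The product
$(\tilde g-g(v))(\tilde g'-g'(v))$ is a decomposable invariant of $W_v$. Since
$q$ is orthogonal to this product and to the constants, (1) follows.

(2) Suppose that $D_q(g_j)=0$ for all $j$. By (1), $D_q$ vanishes on $R$. Take
$N\geq\deg q$. The Chinese remainder theorem gives $P\in S$ such that
$P(v+x)-q(x)$ has no terms of degree at most $N$, while $P$ vanishes to order
greater than $N$ at every other point of the orbit $Wv$. Put
$g=\sum_{w\in W}wP$. Modulo terms of degree greater than $N$, the polynomial
$$
(wP)(v+x)=P(w^{-1}v+w^{-1}x)
$$
equals $q(w^{-1}x)=q(x)$ if $w\in W_v$, and equals $0$ otherwise. Therefore
$0=D_q(g)=|W_v|\langle q,q\rangle$, and $q=0$. The map is thus injective, and
it is bijective because $\dim\FC(W_v)\geq n$.
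\end{proof}

\section{Construction}

By Lemma \ref{springer} (2), there are $c\in W$ and $v\neq0$ with
$cv=\zeta v$. Fix any such pair. The element $c$ normalizes $W_v$, and $c^h$
lies in $W_v$. Hence $c$ acts on the graded space $\FC(W_v)$, and its
eigenvalues there are $h$-th roots of unity.
\begin{Defi}\label{defF}
Let $q_1,\dots,q_n$ be a basis for $\FC(W_v)$ consisting of homogeneous
eigenvectors of $c$. Define integers $e_i$ and $k_i$ by
$$
e_i=\deg q_i,\qquad cq_i=\zeta^{k_i}q_i,\qquad 0\leq k_i<h,
$$
and put
\begin{align}
F_i=\sum_{w\in W}w\bigl(q_i\,\ell_v^{k_i}\bigr)\qquad(i=1,\dots,n).
\end{align}
\end{Defi}
\begin{Them}\label{main}
Let $W$ be any finite unitary reflection group.
\begin{enumerate}
\item[$(1)$] The integers $e_i+k_i$ are the degrees of $W$. We number them so
that $d_i=e_i+k_i$.
\item[$(2)$] The polynomials $F_1,\dots,F_n$ form a basis for $\FC$, and
\begin{align}\label{pair}
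\langle F_i,g\rangle=|W|\,k_i!\,(q_i^*g)(v)\qquad(g\in R_{d_i}).
\end{align}
\item[$(3)$] Put $\Gamma_{ij}=|W|\,k_i!\,(q_i^*F_j)(v)$. The matrix $\Gamma$ is
positive definite, $\Gamma_{ij}=0$ whenever $d_i\neq d_j$, and
$[F_1,\dots,F_n]\,\Gamma^{-1/2}$ is a canonical system. In particular, if the
degrees are distinct, then the polynomials $F_i/\sqrt{\Gamma_{ii}}$ form a
canonical system.
\end{enumerate}
\end{Them}
\begin{proof}
(1) Let $g_1,\dots,g_n$ be basic invariants with $\deg g_j=d_j$, and put
$M_{ij}=(q_i^*g_j)(v)$. The matrix $M$ is invertible by Proposition
\ref{local} (2). Suppose that $M_{ij}\neq0$. Then $P=q_i^*g_j$ is homogeneous
of degree $d_j-e_i$, and $0\leq d_j-e_i<h$. By \eqref{rules}, we have
$cP=(cq_i)^*g_j=\zeta^{-k_i}P$. Evaluation at $v$ gives
$$
\zeta^{-k_i}P(v)=P(c^{-1}v)=\zeta^{-(d_j-e_i)}P(v).
$$
Thus $k_i\equiv d_j-e_i\pmod h$. Both sides lie between $0$ and $h-1$, so
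\begin{align}\label{support}
M_{ij}\neq0\quad\Longrightarrow\quad d_j=e_i+k_i.
\end{align}
At least one term in the expansion of $\det M$ is nonzero. Applying
\eqref{support} to its factors proves (1).

(2) For $g\in R_{d_i}$, invariance of the inner product and \eqref{rules} give
$$
\langle F_i,g\rangle=|W|\langle q_i\ell_v^{k_i},g\rangle
=|W|\langle\ell_v^{k_i},q_i^*g\rangle=|W|\,k_i!\,(q_i^*g)(v),
$$
which is \eqref{pair}. Let $g$ and $g'$ be homogeneous invariants of positive
degrees whose sum is $d_i$. Both degrees are less than $h$, so
$g(v)=g'(v)=0$ by Lemma \ref{springer} (1). Proposition \ref{local} (1) and
\eqref{pair} now give $\langle F_i,gg'\rangle=0$. Hence $F_i\in\FC$.

Moreover $\langle F_i,g_j\rangle=|W|\,k_i!\,M_{ij}$ for all $i$ and $j$. This
is \eqref{pair} if $d_i=d_j$, and otherwise both sides vanish by
\eqref{support}. Since $M$ is invertible, $F_1,\dots,F_n$ are linearly
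independent.

(3) By (2), we may take $g_j=F_j$ in the last identity. So $\Gamma$ is the Gram
matrix $[\langle F_i,F_j\rangle]$. It is positive definite and block diagonal
with respect to the degrees. Therefore $[F_1,\dots,F_n]\,\Gamma^{-1/2}$ is a
homogeneous orthonormal basis for $\FC$, and Lemma \ref{char} applies.
\end{proof}
\noindent{\it Remark.}
By Steinberg \cite{Ste}, $W_v$ is a reflection group, and it is smaller than
$W$ when $h>1$. So the theorem can be applied again to find $\FC(W_v)$, until
the trivial group is reached. For an irreducible group, Section \ref{cases}
shows that $W_v$ can be taken cyclic, and no iteration is needed. The product
$q_i\ell_v^{k_i}$ is fixed by $W_v$ and by $c$. Up to a constant factor, $F_i$
is therefore a sum of $|W|/(h|W_v|)$ terms.

\medskip
If $W_v$ is trivial, then $\FC(W_v)=V^*$. In this case the Gram matrix also has
a simple form.
\begin{Cor}\label{regular}
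Assume that $W$ is irreducible and $W_v$ is trivial. Then every eigenbasis
$u_1,\dots,u_n$ of $c$ in $V$ can be numbered so that
$cu_i=\zeta^{1-d_i}u_i$, and the polynomials
$$
F_i(x)=\sum_{w\in W}(wu_i|x)\,(wv|x)^{d_i-1}
$$
form a basis for $\FC$. If $d_i=d_j=d$, then
\begin{align}\label{gram}
\langle F_i,F_j\rangle=d!\,|W|\sum_{w\in W}(wu_j|u_i)\,(wv|v)^{d-1}.
\end{align}
\end{Cor}
\begin{proof}
Take $q_i=\ell_{u_i}$ in Theorem \ref{main}. Then $e_i=1$, and
$cq_i=\zeta^{k_i}q_i$ means $cu_i=\zeta^{-k_i}u_i$. This proves the first
assertion.

Let $\HC$ be the space of polynomials annihilated by $g^*$ for every
homogeneous invariant $g$ of positive degree. We use the equality
$(\HC\otimes V^*)^W=\{\dd f\mid f\in\FC\}$, which is
\cite[Proposition 3.2 (2)]{NTT}. For $g\in R_k$ with $0<k\leq d-1$, the
polynomial $g^*\ell_v^{d-1}$ is a multiple of $\overline{g(v)}$, which is zero
because $k<h$. Hence $\ell_v^{d-1}\in\HC$. The invariant $1$-form
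$\sum_w\ell_{wv}^{d-1}\,\dd\ell_{wu_j}$ is therefore equal to $\dd f$ for some
$f\in\FC_d$. Contraction with the Euler vector field gives $F_j=d\cdot f$.
Consequently
$$
\partial_{u_i}F_j=d\sum_{w\in W}(wu_j|u_i)\,\ell_{wv}^{d-1},
$$
and \eqref{gram} follows from \eqref{pair}.
\end{proof}

If basic invariants are already available, there is a second formula in which
no eigenvector has to be chosen. Let $\Pi_{w,d}$ be the orthogonal projection
of $V$ onto $\ker(w-\zeta_d)$.
\begin{Them}\label{proj}
Let $W$ be any finite unitary reflection group, and let $g_1,\dots,g_n$ be
basic invariants with $\deg g_i=d_i$. Then the polynomials
$$
\sum_{w\in W}g_i\circ\Pi_{w,d_i}\qquad(i=1,\dots,n)
$$
form a basis for $\FC$. If the degrees are distinct, their normalization is a
canonical system.
\end{Them}
\begin{proof}
Fix $d\geq1$, and put $Tg=\sum_wg\circ\Pi_{w,d}$ for $g\in R_d$. For $a\in W$,
we have $a(g\circ\Pi_{w,d})=g\circ\Pi_{awa^{-1},d}$. Thus $T$ maps $R_d$ to
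itself. In orthonormal coordinates adapted to $\ker(w-\zeta_d)$, the map
$P\mapsto P\circ\Pi_{w,d}$ sets some of the variables equal to zero, so it is
an orthogonal projection of $S_d$. Hence $T$ is self-adjoint, and
$$
\langle g,Tg\rangle=\sum_{w\in W}\|g\circ\Pi_{w,d}\|^2.
$$
The kernel of $T$ therefore consists of those $g$ that vanish on $Y_d$. By
Lemma \ref{springer}, these are exactly the decomposable elements of $R_d$. It
follows that the image of $T$ is $\FC_d$. The $g_i$ of degree $d$ are a basis
for a complement of the kernel, so their images are a basis for $\FC_d$.
\end{proof}

\section{Case observations}\label{cases}

A canonical system of a reducible group is obtained by joining canonical
systems of its irreducible factors and orthonormal coordinates on its fixed
space. We therefore assume that $W$ is irreducible. We shall choose the data of
Definition \ref{defF} so that all $q_i$ are powers of linear forms and $\Gamma$
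is diagonal. For the classification and the tables of degrees and codegrees, we
refer to \cite{LT}.

Two observations will be used. First, suppose that $W_v$ is generated by one
reflection of order $e$, with hyperplane $H$. Then $c$ preserves $H$ and
$H^\perp$, and we may take
\begin{align}\label{cyclic}
q_i=\ell_{u_i}\quad(i<n),\qquad q_n=\ell_{u_n}^{\,e},
\end{align}
where $u_1,\dots,u_{n-1}$ is an eigenbasis of $c$ in $H$ and $u_n$ spans
$H^\perp$. Second, equal degrees can often be separated by a symmetry, as in
\cite[Section 1]{BB}.
\begin{Lem}\label{symmetry}
Let $\sigma\in U(V)$ normalize $W$ and fix $v$. If $q_i$ and $q_j$ are
eigenvectors of $\sigma$ with different eigenvalues, then
$\langle F_i,F_j\rangle=0$.
\end{Lem}
\begin{proof}
We have $\sigma F_i=\sum_w(\sigma w\sigma^{-1})((\sigma q_i)\ell_v^{k_i})$. So
$F_i$ and $F_j$ are eigenvectors of the unitary operator $\sigma$ with
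different eigenvalues.
\end{proof}

\subsection{Real groups}\label{sub-real}

Let $W$ be real, and let $x\cdot y=(\overline{x}|y)$ be the bilinear extension
of the Euclidean product. Take simple roots $\alpha_1,\dots,\alpha_n$ of length
$1$, and split the indices into two sets $I_+$ and $I_-$, each consisting of
pairwise orthogonal roots. Let $c_\pm$ be the product of the simple reflections
in $I_\pm$, and put $c=c_+c_-$. Write $m_i=d_i-1$, with $m_1=1$. By Coxeter
\cite{Cox}, the symmetric matrix
$A=[\delta_{ab}-\alpha_a\cdot\alpha_b]$ has the eigenvalues $\cos(\pi m_i/h)$.

Let $z^{(1)},\dots,z^{(n)}\in\RB^n$ be a corresponding orthogonal eigenbasis.
By the Perron--Frobenius theorem, we may assume that $z^{(1)}$ has positive
entries. For $D_n$ with even $n$, the eigenvalue $0$ is double. In that case
we take one of its two eigenvectors to be the difference of the unit vectors
at the two ends of the fork of the diagram. For $z\in\RB^n$, put
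$z_\pm=\sum_{a\in I_\pm}z_a\alpha_a$, and define
\begin{align}\label{vectors}
v=e^{\pi\sqrt{-1}/h}z^{(1)}_++z^{(1)}_-,\qquad
u_i=e^{-\pi\sqrt{-1}\,m_i/h}z^{(i)}_++z^{(i)}_-.
\end{align}
\begin{Them}\label{real}
For every irreducible real reflection group, the polynomials \eqref{intro}
formed with the vectors \eqref{vectors} have real coefficients and are a
canonical system. The numerator of $f_i$ is also equal to
$\sum_w(wu_i\cdot x)(wv\cdot x)^{m_i}$.
\end{Them}
\begin{proof}
Let $Az=(\cos\theta)z$. Then
$$
c_\pm z_\pm=-z_\pm,\qquad c_\pm z_\mp=z_\mp+2(\cos\theta)z_\pm.
$$
For $\lambda=e^{\sqrt{-1}\theta}$ and $y=\lambda z_++z_-$, it follows that
$c_+y=\overline y$ and $c_-y=\lambda^2\overline y$. Hence $cy=\lambda^2y$. Thus
$cv=\zeta v$ and $cu_i=\zeta^{-m_i}u_i$. The $u_i$ form a basis, because the
map $z\mapsto\lambda z_++z_-$ is injective for each $\lambda$.

An element of $W_v$ fixes the real and imaginary parts of $v$, so it fixes
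$z^{(1)}_++z^{(1)}_-$. The product of this vector with $\alpha_a$ is
$(1-\cos(\pi/h))z^{(1)}_a>0$. The vector therefore lies in the open fundamental
chamber, and $W_v$ is trivial. So Corollary \ref{regular} applies.

Replacing $w$ with $wc_+$ in the sum $F_i$ replaces $u_i$ and $v$ with their
complex conjugates. This proves the last assertion and shows that $F_i$ is
real.

The degrees are distinct unless $W$ has the type $D_n$ with even $n$
\cite[Section 3.7]{Hum}. In that case, let $\sigma$ be the diagram automorphism
exchanging the two ends of the fork. It normalizes $W$ and fixes $v$, since it
fixes the positive eigenvector $z^{(1)}$. It acts by opposite signs on the two
vectors $u_i$ with $d_i=n$. By Lemma \ref{symmetry}, the $F_i$ are pairwise
orthogonal in every case. Their norms are given by \eqref{gram}.
\end{proof}

\subsection{The groups $G(r,p,n)$ with $p>1$}\label{sub-imp}

Let $p>1$ divide $r$, and let $n\geq2$. The group $G(r,p,n)$ consists of the
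monomial matrices whose nonzero entries are $r$-th roots of unity and have an
$(r/p)$-th root of unity as their product. Its degrees are $d_i=ir$ for $i<n$
and $d_n=nr/p$. Hence $h=(n-1)r$. In the standard basis
$\epsilon_1,\dots,\epsilon_n$, define $c\in W$ by
$$
c\epsilon_j=\epsilon_{j+1}\quad(j\leq n-2),\qquad
c\epsilon_{n-1}=\zeta_r\epsilon_1,\qquad
c\epsilon_n=\zeta_r^{-1}\epsilon_n.
$$
Put
$$
u_i=\sum_{j=1}^{n-1}\zeta^{j(ir-1)}\epsilon_j\quad(i<n),\qquad
u_n=\epsilon_n,\qquad v=u_{n-1}.
$$
Since $\zeta^{n-1}=\zeta_r$, we have $cu_i=\zeta^{1-ir}u_i$ for $i<n$, and in
particular $cv=\zeta v$. The $r$-th powers of the coordinates of $v$ are
distinct, and only the last one is zero. Therefore
$$
W_v=\{\diag(1,\dots,1,t)\mid t^{r/p}=1\}.
$$
We may use \eqref{cyclic} with $e=r/p$, also when $e=1$. This gives $k_i=ir-1$
for $i<n$ and $k_n=(n-1)r/p$.

The polynomials $F_1,\dots,F_{n-1}$ have distinct degrees. The matrix
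$\sigma=\diag(1,\dots,1,\zeta_r^{-1})$ normalizes $W$ and fixes
$v,q_1,\dots,q_{n-1}$, while it multiplies $q_n=x_n^{r/p}$ by $\zeta_p\neq1$.
By Lemma \ref{symmetry}, all $F_i$ are pairwise orthogonal.

\subsection{The remaining groups}\label{sub-rest}

The groups that remain are the nonreal groups among the $G(r,1,n)$ and the
exceptional groups. Their degrees are distinct, except for $G_7$, $G_{11}$ and
$G_{19}$.

Suppose that $n\neq2$. Then either the codegrees of $W$ are the numbers
$h-d_i$, or $W=G_{31}$, which has the degrees $8,12,20,24$ and the codegrees
$0,12,16,28$. In both cases $h$ divides as many degrees as codegrees. By the
criterion of Lehrer and Springer (see \cite{LM}), this condition holds if and
only if $Y_h$ contains a vector with trivial stabilizer. We take such a vector
as $v$ and use Corollary \ref{regular}.

Suppose that $n=2$ and that the degrees are distinct. For any $v\neq0$, the
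group $W_v$ acts faithfully on the line $v^\perp$. So it is trivial or
generated by a reflection. Any pair $(c,v)$ can then be used, with
Corollary \ref{regular} or \eqref{cyclic}.

Finally, let $W$ be $G_7$, $G_{11}$ or $G_{19}$, so that $n=2$ and $d_1=d_2=h$.
Every invariant takes the same value at $y$ and at $\zeta y$, whence $Y_h=V$.
Choose any $v$ with trivial stabilizer. By Corollary \ref{regular}, $c$ is the
scalar $\zeta$, and any basis $u_1,u_2$ is allowed. Take
$$
u_2=v,\qquad F_2=\sum_{w\in W}\ell_{wv}^h,\qquad
u_1=(\partial_2F_2)(v)\,\epsilon_1-(\partial_1F_2)(v)\,\epsilon_2.
$$
By \eqref{pair}, $(\partial_vF_2)(v)$ is a positive multiple of $\|F_2\|^2$,
which is nonzero. Hence $u_1\neq0$. Since $(\partial_{u_1}F_2)(v)=0$, the
vectors $u_1$ and $u_2$ are independent, and $\langle F_1,F_2\rangle=0$ by
\eqref{pair}. For these three groups, the choice of $u_1$ amounts to one
explicit orthogonalization step.

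Together with Theorem \ref{main}, the three subsections prove the following.
\begin{Them}\label{all}
Let $W$ be any irreducible finite unitary reflection group. Choose $v$,
$u_1,\dots,u_n$ and $e_1,\dots,e_n$ as in Sections
\ref{sub-real}--\ref{sub-rest}, so that $e_i=1$ for all but at most one $i$.
Put
$$
F_i(x)=\sum_{w\in W}(wu_i|x)^{e_i}(wv|x)^{d_i-e_i},\qquad
\gamma_i=|W|\,(d_i-e_i)!\,(\partial_{u_i}^{\,e_i}F_i)(v).
$$
Then $\gamma_i>0$, and $F_1/\sqrt{\gamma_1},\dots,F_n/\sqrt{\gamma_n}$ is a
canonical system.
\end{Them}

\section{The mean value problem}

Let $W$ be real and irreducible with distinct degrees, and let $f_1,\dots,f_n$
be the canonical system of Theorem \ref{real}. For a real vector $y$, put
$P_{y,d}(x)=\sum_w(wy\cdot x)^d$. By \eqref{rules}, we have
$\langle P_{y,d_i},f_i\rangle=|W|\,d_i!\,f_i(y)$. This gives the criterion of
Flatto and Wiener \cite{FW,Fla}: the polynomials $P_{y,d_1},\dots,P_{y,d_n}$
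are basic invariants if and only if $f_1(y)\cdots f_n(y)\neq0$. When this
holds, the continuous real functions $\varphi$ satisfying
\begin{align}\label{mean}
\varphi(x)=\frac1{|W|}\sum_{w\in W}\varphi(x+twy)
\qquad\text{for all real $x$ and all $t>0$}
\end{align}
are exactly the elements of $\RB[\partial]\Delta$, the span of all derivatives
of $\Delta$ (see \cite{FW,Ste}). The difficulty is to decide, for a given $y$,
whether some $f_i(y)$ vanishes. The closed formula provides an arithmetic test.

Let $W$ be a Weyl group, and let $L$ be its root lattice, scaled so that the
short roots have squared length $2$.
\begin{Prop}\label{cong}
Suppose that $p=d_i-1$ is a prime that does not divide $|W|$. Then
$f_i(y)\neq0$ for every $y\in L$ with $p\nmid y\cdot y$.
\end{Prop}
\begin{proof}
The order $h$ of the Coxeter element $c$ is prime to $p$. Let $\OC$ be the
localization of $\ZB[\zeta]$ at a prime $\mathfrak p$ above $p$. The
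automorphism $\tau:\zeta\mapsto\zeta^p$ preserves $\OC$ and satisfies
$\tau(a)\equiv a^p\pmod{\mathfrak p}$. As $h$ is a unit in $\OC$, the module
$M=L\otimes\OC$ is the direct sum of the submodules $M_a$, for $a\in\ZB/h\ZB$,
on which $c$ acts by $\zeta^a$. The eigenvalue $\zeta$ is simple, and so are
its Galois conjugates. Thus $M_1$, $M_p$ and $M_{-p}$ are free of rank one.

The discriminant of $L$ is $n+1$ for $A_n$, is $3$ for $E_6$ and $G_2$, and is
a power of $2$ otherwise. Its prime factors divide $|W|$, so the form on $M$ is
unimodular. Since $M_a\cdot M_b=0$ unless $a+b=0$, it pairs $M_{-p}$ perfectly
with $M_p$. Let $v'$ generate $M_1$ and let $u'$ generate $M_{-p}$. Then
$\tau v'$ generates $M_p$, and $u'\cdot\tau v'$ is a unit.

The vectors $v'$ and $u'$ are nonzero multiples of the vectors $v$ and $u_i$ in
\eqref{vectors}. By Theorem \ref{real}, the polynomial
$F(x)=\sum_w(wu'\cdot x)(wv'\cdot x)^p$ is a nonzero multiple of $f_i$. For
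$y\in L$, we obtain
$$
F(y)\equiv\sum_{w\in W}(wu'\cdot y)(w\tau v'\cdot y)
=\frac{|W|}{n}\,(u'\cdot\tau v')\,(y\cdot y)\pmod{\mathfrak p},
$$
where the equality is Schur's orthogonality relation. The number $|W|/n$ is an
integer prime to $p$. So $F(y)$ is a unit if $p\nmid y\cdot y$.
\end{proof}
\begin{Them}\label{mvp}
Let $y\in L$. Assume that $W$ has the type $F_4$ and $y\cdot y$ is prime to
$5\cdot7\cdot11$, or that $W$ has the type $E_8$ and $y\cdot y$ is prime to
$7\cdot11\cdot13\cdot17\cdot19\cdot23\cdot29$. Then
$P_{y,d_1},\dots,P_{y,d_n}$ is a system of basic invariants, and the continuous
solutions of \eqref{mean} are exactly the elements of $\RB[\partial]\Delta$.
\end{Them}
\begin{proof}
The quadratic invariant does not vanish at $y$. The other numbers $d_i-1$ are
the primes listed in the statement. The orders of the two groups are $2^73^2$
and $2^{14}3^55^27$. Thus Proposition \ref{cong} covers every case except the
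degree $8$ for $E_8$.

In that degree, the decomposable invariants are the multiples of
$(x\cdot x)^4$. Let $\alpha$ run over the $240$ roots. We have
\begin{align*}
\Bigl\langle\sum_\alpha(\alpha\cdot x)^8,(x\cdot x)^4\Bigr\rangle
&=240\cdot8!\cdot2^4,\\
\bigl\langle(x\cdot x)^4,(x\cdot x)^4\bigr\rangle
&=\prod_{j=1}^42j(2j+6),
\end{align*}
and the quotient of these numbers is $30$. Hence
$$
Q(x)=\sum_\alpha(\alpha\cdot x)^8-30(x\cdot x)^4
$$
lies in the line $\FC_8$. Put $N=y\cdot y$. Since
$\sum_\alpha(\alpha\cdot y)^2=60N$, Fermat's theorem gives
$$
Q(y)\equiv60N-30N^4=30N(2-N^3)\pmod 7.
$$
This is nonzero, because $7\nmid N$ and $2$ is not a cube modulo $7$.
\end{proof}
\noindent{\it Remark.}
For $E_8$, the theorem applies to the half sum of the positive roots, whose
squared length is $620$. The fundamental weights have the squared lengths
$2,4,6,8,12,14,20,30$, so it applies to seven of them. For the weight $y$ with
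$y\cdot y=14$, only the degree $8$ needs a separate check. The numbers of roots
with $\alpha\cdot y=1,2,3,4$ are $42,35,14,7$, which gives $Q(y)=-33264$. The
conclusion of Theorem \ref{mvp} therefore holds for all eight fundamental
weights.

\end{document}
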